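\documentclass[11pt]{article}

\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\set}[2]{\left\{ #1 \ \mid \ #2 \right\}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\cd}{\textnormal{cd}}
\newcommand{\stp}{\textnormal{stop}}

\title{A paradox with no cycles and no Yablo pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \cite{walicki}, Wałicki conjectured that a digraph without odd cycles has a kernel unless some ray is dominated by infinitely many of its own vertices. This would make Yablo's paradox the only pattern of non-circular paradox. We refute the conjecture. Using disjunctions with stopping conditions, we construct a paradox with countably many infinitary sentences whose reference graph has no cycle and no dominated ray at all. It yields a digraph of cardinality $\aleph_1$ with the same two properties and no kernel. The cardinality is optimal: we prove that every countable digraph with no odd cycle and no dominated ray has a kernel.
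\end{abstract}

\section{Introduction}

When sentences speak about one another's truth, it may be impossible to assign truth values to all of them. The liar achieves this by a circle of reference. Yablo's paradox \cite{yablo}, an infinite list of sentences each of which denies all the later ones, shows that no circle is needed. A closely related theorem of Visser \cite{visser} excludes descending hierarchies of truth predicates, and it has become a working tool in axiomatic truth theory \cite{EnayatPakhomov}.

It is natural to ask which patterns of reference can support a paradox. Cook \cite{cook} connected this question with the existence of kernels in directed graphs. Rabern, Rabern, and Macauley \cite{rrm} posed it for infinitary propositional logic and called the graphs in question dangerous. Every graph with a cycle is dangerous, so the problem concerns the acyclic ones.

The expected answer has been that Yablo's pattern is the only one. Beringer and Schindler \cite{bs} conjectured this for the reference graphs of arithmetical sentences with a truth predicate. Wałicki \cite{walicki} stated the corresponding conjecture for kernels in arbitrary digraphs and proved it for digraphs with finitely many ends. To our knowledge, the general case has remained open.

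We show that Wałicki's conjecture is false, and that Yablo's pattern does not account for all the acyclic dangerous graphs of \cite{rrm}. In Yablo's graph, every vertex has infinitely many disjoint paths to one and the same ray. In our example, no vertex has infinitely many disjoint paths to any ray.

The method has a parallel in the study of compositional truth. In \cite{wcislo}, Wcisło obtains a correct case distinction of nonstandard length from a truth predicate which can only be trusted for finitely many steps. He writes the case distinction as a disjunction with stopping conditions. Its value does not depend on the arrangement of the cases, so on each occasion he may use a different arrangement, one in which the search stops at a finite position. Such case distinctions are then used to build an ill-founded hierarchy.\footnote{The question on propositional tautologies which motivated \cite{wcislo} has since been answered by Cieśliński \cite{cieslinski}. It plays no role here.} A similar freedom appears in our construction. Infinitely many sentences will evaluate a single case distinction, each starting at a different case. They all reach the same outcome, although every case is read by only finitely many of them.

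We also prove that no such example can be countable. A countable digraph with no odd cycle and no dominated ray has a kernel, however many ends it has. This is the harder part of the paper. It does not fully decide the restriction of Wałicki's conjecture to countable digraphs, nor the conjecture of Beringer and Schindler in its arithmetical setting. We describe the remaining gap at the end of Section \ref{sec_main}.

\section{Preliminaries}

\subsection{Reference graphs and kernels}

We work in ZFC. A digraph $G$ consists of a set $V$ of vertices and a binary relation $\to$ on $V$.

\begin{convention} \
\begin{itemize}
\item If $v \to w$, we call $w$ a \df{child} of $v$.
\item Walks, paths, and cycles are directed. A walk may repeat vertices, and a path may not. A loop is a cycle of length one.
\item A \df{ray} is an infinite path $r_0 \to r_1 \to \ldots$.
\item $G[A]$ is the subgraph induced by $A \subseteq V$. We call $A$ \df{rayless} if $G[A]$ has no ray.
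\item A \df{valuation} is a function $y : V \to \{0,1\}$.
\item \df{Formulae} are built from the vertices, treated as propositional variables, by negation and by disjunction of arbitrary sets of formulae. Conjunction is defined as usual. We write $y(\phi)$ for the value of $\phi$ under $y$.
\end{itemize}
\end{convention}

\begin{definition}
A \df{system} on $G$ is a family of formulae $(\phi_v)_{v \in V}$ such that the variables of $\phi_v$ are children of $v$. A \df{solution} of the system is a valuation $y$ with $y(v) = y(\phi_v)$ for all $v$. The digraph is \df{dangerous} if some system on it has no solution.
\end{definition}

One can also demand that every child of $v$ actually occur in $\phi_v$. This makes no difference, since tautological conjuncts may be added.

\begin{definition}
A valuation $y$ is \df{correct at $v$} if $y(v)=1$ holds exactly when $y(w) = 0$ for all children $w$ of $v$. A \df{kernel} is a valuation which is correct at every vertex.
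\end{definition}

Thus a kernel is the characteristic function of an independent set which receives an edge from every other vertex. It is also a solution of the system in which each sentence denies all its children.

\subsection{Yablo's pattern}

Yablo's graph has the vertex set $\omega$ and an edge $i \to j$ whenever $i<j$. The following notion isolates the feature which has been held responsible for the paradox.

\begin{definition}
A vertex $v$ \df{dominates} a ray $R$ if there are infinitely many paths from $v$ to $R$ which are pairwise disjoint except for $v$. We call $v$ \df{dominant} if it dominates some ray.
\end{definition}

We will use the following reformulation. The vertex $v$ dominates $R$ if and only if
\begin{itemize}
\item[$(*)$] for every finite $X \subseteq V$, there is a walk of positive length from $v$ to a vertex of $R$, none of whose vertices after the first lies in $X$.
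\end{itemize}
Indeed, one of infinitely many disjoint paths must avoid $X$. Conversely, we obtain the paths one by one, applying $(*)$ to the set consisting of $v$ and the vertices used so far.

\begin{conjecture}[Wałicki \cite{walicki}] \label{conj}
If a digraph has no odd cycle, and none of its rays is dominated by infinitely many of its own vertices, then it has a kernel.
\end{conjecture}

The conjecture of Beringer and Schindler says that an acyclic reference graph of a paradoxical sentence contains Yablo's graph as a finitary minor. All we need to know about this notion is that a digraph with such a minor has a dominant vertex. The ray $0 \to 1 \to \ldots$ lifts to a ray, and the edges leaving $0$ lift to infinitely many paths which lead to that ray and are disjoint outside a finite set.

A classical theorem of Richardson \cite{richardson} gives a kernel in every digraph without odd cycles which is either finitely branching or rayless. The strongest generalisation known to us is the following. It is quoted for comparison and will not be used.

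\begin{theorem}[Wałicki \cite{walicki}] \label{th_walicki}
A digraph without odd cycles has a kernel in each of the following cases.
\begin{enumerate}
\item For each vertex, there is a single finite set separating it from all rays.
\item The digraph has finitely many ends, and no ray is dominated by infinitely many of its own vertices.
\end{enumerate}
\end{theorem}

The second case is extended in \cite{walicki} to certain special configurations of infinitely many ends.

Arbitrary systems can be turned into kernel problems by a well-known translation. We have to check that it does not create domination.

\begin{proposition} \label{prop_unfolding}
Let $(\phi_v)_{v \in V}$ be a system on an acyclic digraph $G$. Let $\kappa \geq |V|$ be an infinite cardinal such that all disjunctions in the system have at most $\kappa$ disjuncts. Then there is an acyclic digraph $G'$ with at most $\kappa$ vertices such that:
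\begin{enumerate}
\item $G'$ has a kernel if and only if the system has a solution.
\item If $G$ has no dominant vertex, then neither has $G'$.
\item If each ray of $G$ contains only finitely many dominant vertices, then the same holds in $G'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rewrite the formulae using the single connective ${\downarrow} \Phi = \neg \bigvee \Phi$, replacing $\neg \phi$ with ${\downarrow} \{\phi\}$ and $\bigvee \Phi$ with ${\downarrow} \{ {\downarrow} \Phi \}$. Adding a double negation, we may assume that no $\phi_v$ is a variable.

The \df{block} of $v$ is the set of occurrences of non-atomic subformulae in $\phi_v$. We identify its root $\phi_v$ with $v$. The vertex set of $G'$ is the disjoint union of the blocks. Each occurrence has an edge to each of its immediate subformulae, where an occurrence of a variable $w$ stands for the root $w$. The bound on the cardinality is clear, and item 1 follows by induction on subformulae.

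Each block is a well-founded tree which can be entered only through its root. Hence $G'$ is acyclic. Moreover, a ray $R'$ of $G'$ has finitely many vertices in each block, and the roots lying on $R'$ form a ray $R$ of $G$.

Suppose that a vertex $z$ in the block of $v$ dominates $R'$. We claim that $v$ dominates $R$ in $G$. Let $X \subseteq V$ be finite. Enlarge it to $X'$ by adding a finite initial segment of $R'$ which contains $X \cap R'$. Take a walk from $z$ to $R'$ as in $(*)$ for $X'$. Precede it with the path from $v$ to $z$, and prolong it along $R'$ to the next root. The roots on the resulting walk witness $(*)$ for $v$, $R$, and $X$. This proves the claim, and items 2 and 3 follow.
\end{proof}

\subsection{Disjunctions with stopping conditions}

Disjunctions with stopping conditions go back to Lachlan \cite{lachlan} and Smith \cite{smith}. A systematic account is given in \cite{KossakWcislo}. In infinitary logic, they take the following form.

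\begin{definition}
Let $(\alpha_i)_{i \in \omega}$ and $(\beta_i)_{i \in \omega}$ be sequences of formulae. The \df{disjunction of the $\beta_i$ with stopping condition $\alpha$, started at $k$}, is the formula
\[
\bigvee_{i \geq k}^{\alpha} \beta_i \ := \ \bigvee_{i \geq k} \Big( \alpha_i \wedge \beta_i \wedge \bigwedge_{k \leq j < i} \neg \alpha_j \Big).
\]
\end{definition}

It searches for the first $i \geq k$ such that $\alpha_i$ holds and returns the value of $\beta_i$. The next observation is our counterpart of the rearrangement of cases in \cite{wcislo}.

\begin{proposition} \label{prop_start}
Let $y$ be a valuation. Suppose that $y(\alpha_i) = 1$ for infinitely many $i$, and that $y(\beta_i) = b$ whenever $y(\alpha_i)=1$. Then for every $k$,
\[
y\Big( \bigvee_{i \geq k}^{\alpha} \beta_i \Big) = b.
\]
\end{proposition}

\begin{proof}
Let $i$ be the least index $\geq k$ with $y(\alpha_i)=1$. The $i$-th disjunct has the value $b$, and all the other disjuncts are false.
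\end{proof}

\section{The main result} \label{sec_main}

We now turn to the counterexample.

\begin{theorem} \label{th_main} \
\begin{enumerate}
\item There is a countable acyclic digraph which is dangerous and has no dominant vertex.
\item There is an acyclic digraph of cardinality $\aleph_1$ which has no dominant vertex and no kernel.
\end{enumerate}
In particular, Conjecture \ref{conj} is false.
\end{theorem}

The cardinality in the second item cannot be lowered.

\begin{theorem} \label{th_countable}
Let $G$ be a countable digraph without odd cycles. If $G$ has no dominant vertex, then it has a kernel. More generally, $G$ has a kernel if no infinite walk visits infinitely many dominant vertices.
\end{theorem}

For countable digraphs, this strengthens the first case of Theorem \ref{th_walicki}, since the finite separating set may now depend on the ray. The proof is given in Section \ref{sec_countable}.

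Let us describe the idea of the counterexample. At every node of the tree $\omega^{<\omega}$, we place $\omega$ sentences whose truth values together code a countable ordinal. We want this ordinal to exceed the ordinal at some immediate successor of the node. If every sentence could inspect every successor, we would get domination. We therefore let the $k$-th sentence inspect only the successors from the $k$-th on, and use Proposition \ref{prop_start} to make the sentences agree.\footnote{That observers who see different tails of a sequence can agree on an invariant of it is familiar from infinite hat puzzles, see \cite{hats}. The final descent of ranks is as in Lachlan's argument, in the form presented in \cite{KossakWcislo}.}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $\Gamma$ be the digraph with the vertices $a_{s,k}$, for $s \in \omega^{<\omega}$ and $k \in \omega$, and with the edges
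\[
a_{s,k} \to a_{s \cat j, \, l} \qquad \textnormal{for all } j \geq k \textnormal{ and all } l.
\]
Every edge lengthens the sequence by one term, so $\Gamma$ is acyclic.

We first check that $\Gamma$ has no dominant vertex. Fix a vertex $a_{s,k}$ and a ray $R$. The sequences occurring on $R$ are initial segments of a single $b \in \omega^{\omega}$. Put $n = |s|+1$, and let $X$ be the finite set
\[
\set{a_{t,l} \in R}{|t| \leq n} \ \cup \ \set{a_{b \res n, \, l}}{l \leq b(n)}.
\]
Consider a walk of positive length from $a_{s,k}$ to a vertex $a_{t,l'}$ of $R$. If $|t| \leq n$, the walk ends in $X$. Otherwise, it uses an edge from some $a_{b \res n, \, l}$ to a vertex with the sequence $b \res (n+1)$. Then $l \leq b(n)$, so the walk again meets $X$ after its first vertex. Thus $(*)$ fails.

Next, we define a system on $\Gamma$. Fix an injection $\cd : \omega_1 \to \mathcal{P}(\omega)$. Given a valuation $y$, let $r(s)$ be the ordinal $\xi$ such that
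\[
\cd(\xi) = \set{k}{y(a_{s,k}) = 1},
\]
and let $r(s) = 0$ if there is no such ordinal. Put
\[
h_i(s) = \sup \set{r(s \cat j) + 1}{j \geq i}.
\]
These ordinals are countable, and $h_0(s) \geq h_1(s) \geq \ldots$. Hence the sequence is eventually constant. Call its eventual value $h(s)$.

For $0 < \xi < \omega_1$, the condition $r(s) = \xi$ is expressed by a countable conjunction of literals, which we denote by $[r(s) = \xi]$. The following formulae also express what their names say:
\begin{align*}
[r(s) = 0] & := \neg \bigvee_{0 < \xi < \omega_1} [r(s) = \xi], \\
[h_i(s) \leq \xi] & := \bigwedge_{j \geq i} \ \bigvee_{\eta < \xi} [r(s \cat j) = \eta], \\
[h_i(s) = \xi] & := [h_i(s) \leq \xi] \wedge \neg \bigvee_{\eta < \xi} [h_i(s) \leq \eta].
\end{align*}
The $i$-th stopping condition says that the sequence is constant from $i$ on. The $i$-th case returns a prescribed bit of the code of $h_i(s)$:
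\[
\alpha^s_i := \bigvee_{\xi < \omega_1} \ \bigwedge_{j \geq i} [h_j(s) = \xi],
\qquad
\beta^{s,k}_i := \bigvee_{\xi < \omega_1, \ k \in \cd(\xi)} [h_i(s) = \xi].
\]
To the vertex $a_{s,k}$ we assign the formula
\[
\phi_{s,k} := \bigvee_{i \geq k}^{\alpha^s} \beta^{s,k}_i.
\]
The formulae $\alpha^s_i$ and $\beta^{s,k}_i$ contain only the variables $a_{s \cat j, \, l}$ with $j \geq i$. Since the search in $\phi_{s,k}$ starts at $k$, we have defined a system on $\Gamma$.

Under any valuation, $\alpha^s_i$ holds exactly when $h_i(s) = h(s)$, which is the case for all sufficiently large $i$. For any such $i$, the formula $\beta^{s,k}_i$ holds exactly when $k \in \cd(h(s))$. By Proposition \ref{prop_start},
\[
y(\phi_{s,k}) = 1 \quad \textnormal{if and only if} \quad k \in \cd(h(s)).
\]
Suppose now that $y$ is a solution. Then the sentences at $s$ spell out the code of $h(s)$, so $r(s) = h(s)$. Consequently,
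\[
r(s) > r(s \cat j) \qquad \textnormal{for all sufficiently large } j.
\]
This is impossible for a node $s$ at which $r(s)$ is least. Thus $\Gamma$ is dangerous, which proves item 1.

All disjunctions in the system have at most $\aleph_1$ disjuncts. By Proposition \ref{prop_unfolding}, we get an acyclic digraph with at most $\aleph_1$ vertices, no dominant vertex, and no kernel. Its blocks are uncountable, so its cardinality is $\aleph_1$. This proves item 2.
\end{proof}

The proof uses uncountable disjunctions and an injection of $\omega_1$ into the reals. By Theorem \ref{th_countable}, no Borel construction could replace them.

\begin{cor} \label{cor_borel}
Let $(\phi_v)$ be a system without a solution on a countable acyclic digraph $G$. Suppose that each function $y \mapsto y(\phi_v)$ is Borel. Then some ray of $G$ contains infinitely many dominant vertices. In particular, every Borel system on $\Gamma$ has a solution.
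\end{cor}

\begin{proof}
A Borel function of countably many variables is expressed by a formula in these variables with countable disjunctions. In an acyclic digraph, every infinite walk is a ray. So the claim follows from Proposition \ref{prop_unfolding}, with $\kappa = \aleph_0$, and Theorem \ref{th_countable}.
\end{proof}

The truth value of an arithmetical sentence with a truth predicate is a Borel function of the extension of that predicate. So the corollary applies to the systems studied by Beringer and Schindler. It falls short of their conjecture in one respect: we do not show that the dominant vertices dominate the very ray on which they lie. The same gap separates Theorem \ref{th_countable} from the countable case of Conjecture \ref{conj}, and we leave it open.

\section{The countable case} \label{sec_countable}

We will approximate a kernel by switching off enough vertices to destroy all rays. If there is no kernel, then each approximation is refuted by inspecting finitely many vertices. We want an approximation which is good enough to survive its own refutation. The following lemma resolves this circularity.

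Let $I = \set{(n,j)}{n \leq j < \omega}$. We think of $m \in \omega^I$ as a triangular matrix with the entry $m(n,j)$ in row $n$ and column $j$.

\begin{lemma}[Bounding Lemma] \label{lem_bounding}
For $(n,k) \in I$, let $c_{n,k}$ be a Borel function from $\omega^I$ to a finite set $F_{n,k}$, which depends only on the entries lying in rows $<n$ or in columns $\geq k$. For $n \in \omega$, let
\[
g_n : \prod_{i \leq n, \ k \geq i} F_{i,k} \to \omega
\]
be Borel. Then there is $m \in \omega^I$ such that for all $(n,j) \in I$,
\[
m(n,j) \geq g_n \Big( \big( c_{i,k}(m) \big)_{i \leq n, \ k \geq i} \Big).
\]
\end{lemma}

It is proved in Appendix A. We also need a coherent choice of kernels on rayless sets.

\begin{lemma} \label{lem_rayless}
Let $G$ be a countable digraph without odd cycles. To each rayless $A \subseteq V$ and each valuation $e$, one can assign a valuation $y[A,e]$ so that:
\begin{enumerate}
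\item $y[A,e]$ is correct at all vertices of $A$ and agrees with $e$ outside $A$.
\item Suppose that $B \subseteq A$, and that $e'$ agrees with $y[A,e]$ on those children of vertices of $B$ which lie outside $B$. Then $y[B,e']$ agrees with $y[A,e]$ on $B$.
\item If $A$ and $e$ are Borel functions of $m \in \omega^I$, with $A$ always rayless, then so is $y[A,e]$ a Borel function of $m$.
\end{enumerate}
\end{lemma}

If $G$ is acyclic, then item 1 defines $y[A,e]$ by well-founded recursion. The routine treatment of even cycles is given in Appendix B.

\begin{proof}[Proof of Theorem \ref{th_countable}]
We first assume that $G$ has no dominant vertex. The finite case is covered by Lemma \ref{lem_rayless}, so let $v_0, v_1, \ldots$ enumerate $V$ without repetitions. We call $i$ the \df{index} of $v_i$. Suppose that $G$ has no kernel.

\medskip
\noindent \emph{Stopping points.}
For a valuation $y$, let $\stp_n(y)$ be the least $i$ such that $v_n \to v_i$ and $y(v_i) = 1$. If there is no such $i$, let $\stp_n(y) = \infty$. Let $W$ be the tree of all sequences
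\[
\big( \stp_0(y), \ldots, \stp_{n-1}(y) \big),
\]
where $n \in \omega$ and $y$ is correct at $v_0, \ldots, v_{n-1}$.

This tree has no infinite branch. Suppose that $p$ is one, and put $y(v_n) = 1$ exactly when $p_n = \infty$. Given $n$ and $i$, take a valuation $y'$ witnessing that $p \res (n+i+1) \in W$. It agrees with $y$ at $v_i$, and $\stp_n(y') = p_n$. Hence if $p_n = i$, then $v_i$ is a child of $v_n$ with $y(v_i) = 1$. If $p_n = \infty$ and $v_n \to v_i$, then $y(v_i) = 0$. So $y$ would be a kernel.

Since $W$ is countable and well-founded, there is a function $\rho : W \to \omega_1$ which strictly decreases when a sequence is properly extended. Put $\lambda = \rho(\emptyset) + 1$. Fix an injection $N$ from the set of ordinals $\leq \lambda$ into $\omega$, with $N(0) = 0$. For $0 < \gamma \leq \lambda$ and $l \in \omega$, let
\[
\gamma[l] = \max \set{\delta < \gamma}{N(\delta) \leq l},
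\]
and let $0[l] = 0$.

\medskip
\noindent \emph{The approximations.}
Let $D^n_k$ be the set of endpoints of those walks of positive length from $v_n$ in which every vertex after the first has index $\geq k$. These sets decrease with $k$ and have empty intersection. Let $d_n(u)$ be the least $k$ such that $u \notin D^n_k$, and put
\[
j_n(u) = n + \max_{i \leq n} d_i(u).
\]
Since $(*)$ fails for $v_n$, every ray misses some $D^n_k$. Therefore each function $j_n$ is bounded on each ray.

For $m \in \omega^I$ and $u \in V$, define the ordinals
\[
\gamma^m_0(u) = \lambda, \qquad \gamma^m_{n+1}(u) = \gamma^m_n(u) \big[ m(n, j_n(u)) \big],
\]
and let
\[
A(m) = \set{v_i}{\gamma^m_i(v_i) > 0}.
\]
Whether $u \in A(m)$ depends only on finitely many entries of $m$, all of the form $m(n,j_n(u))$.

The set $A(m)$ is rayless. Suppose that it contains a ray $R$. Choose infinite sets $R \supseteq R_0 \supseteq R_1 \supseteq \ldots$ such that $j_n$ is constant on $R_n$. Then $\gamma^m_n$ has a constant value $\delta_n$ on $R_n$. The set $R_n$ contains some $v_i$ with $i \geq n$, so $\delta_n \geq \gamma^m_i(v_i) > 0$. It follows that $\delta_0 > \delta_1 > \ldots$, which is absurd.

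We may thus put $y^m = y[A(m), 0]$, where $0$ is the constant valuation.

\medskip
\noindent \emph{Recovering the stopping points.}
For $e \in \{0,1\}^k$, let $\bar{e}$ be the valuation which gives $v_i$ the value $e_i$ for $i<k$, and gives all other vertices the value $0$. Let $t_{n,k}(m)$ be the following function from $\{0,1\}^k$ to $\{0,1\}$:
\[
t_{n,k}(m)(e) = y[A(m) \cap D^n_k, \ \bar{e}](v_k).
\]
The map $t_{n,k}$ is Borel and takes finitely many values. If $u \in D^n_k$ and $n' \geq n$, then $j_{n'}(u) > n + k$. Hence $t_{n,k}$ depends only on the entries in rows $<n$ or in columns $\geq n+k$. So the functions $c_{n,n+k} := t_{n,k}$ satisfy the hypothesis of Lemma \ref{lem_bounding}.

Fix $n$ and $m$, and define bits $z_k$ by the recursion
\[
z_k = t_{n,k}(m)(z_0, \ldots, z_{k-1}).
\]
We show by induction on $k$ that
\begin{equation} \label{eq_recover}
\textnormal{if } v_k \in D^n_k, \textnormal{ then } z_k = y^m(v_k).
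\end{equation}
Let $e = (z_0, \ldots, z_{k-1})$ and $B = A(m) \cap D^n_k$. If $v_k \notin A(m)$, both sides are $0$. Otherwise $v_k \in B$. By item 2 of Lemma \ref{lem_rayless}, it suffices to check that $\bar{e}(v_i) = y^m(v_i)$ whenever $v_i \notin B$ is a child of a vertex of $B$. There are two cases.
\begin{itemize}
\item If $i \geq k$, then by prolonging a walk we see that $v_i \in D^n_k$. Hence $v_i \notin A(m)$, and both values are $0$.
\item If $i<k$, then in the same way $v_i \in D^n_i$, and the induction hypothesis applies.
\end{itemize}
This proves \eqref{eq_recover}.

Every child $v_k$ of $v_n$ belongs to $D^n_k$. So $\stp_n(y^m)$ is the least $k$ such that $v_n \to v_k$ and $z_k = 1$, or $\infty$ if there is none. In particular, it is obtained from the sequence $(t_{n,k}(m))_{k \in \omega}$ by a Borel function which does not depend on $m$.

\medskip
\noindent \emph{The contradiction.}
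Let $g_n$ be the following Borel function. From its arguments, it computes a sequence $q$ of $n+1$ stopping points by the recipe just given. It returns $N(\rho(q) + 1)$ if $q \in W$, and $0$ otherwise.

Take $m$ as in Lemma \ref{lem_bounding}, and put $p_n = \stp_n(y^m)$. We show by induction on $n$ that $y^m$ is correct at $v_0, \ldots, v_{n-1}$, so that $p \res n \in W$, and that
\[
\gamma^m_n(u) > \rho(p \res n) \qquad \textnormal{for all } u \in V.
\]
For $n = 0$, this holds by the choice of $\lambda$. Assume it for $n$. Then $\gamma^m_n(v_n) > 0$, so $v_n \in A(m)$ and $y^m$ is correct at $v_n$. Hence $p \res (n+1) \in W$. Put $\delta = \rho(p \res (n+1)) + 1$. For every $u$, we have
\[
\delta \leq \rho(p \res n) < \gamma^m_n(u) \qquad \textnormal{and} \qquad N(\delta) \leq m(n, j_n(u)),
\]
the latter by the choice of $m$. Therefore $\gamma^m_{n+1}(u) \geq \delta$, as required.

Thus $p$ is an infinite branch of $W$. This contradiction proves the first assertion of the theorem.

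\medskip
\noindent \emph{The general assertion.}
Now assume only that no infinite walk visits infinitely many dominant vertices. By Zorn's lemma, there is a maximal partial valuation $y$ whose domain $D$ is closed under taking children and which is correct on $D$. Suppose that $D \neq V$. For $u \notin D$, let $C(u)$ consist of $u$ and all vertices outside $D$ which are reachable from $u$.

Some $C(u)$ either contains no dominant vertex or is strongly connected. Otherwise, starting from a dominant vertex outside $D$, we could pass to a vertex outside $D$ from which there is no way back, then to another dominant vertex outside $D$, and so on. This would give a walk of the excluded kind.

Fix such a set $C = C(u)$. Let $C'$ consist of those vertices of $C$ which have no child $w \in D$ with $y(w) = 1$. In the first case, $G[C']$ has a kernel by what we have proved. In the second case, $G[C']$ is bipartite, so it also has a kernel (see Appendix B). Extend $y$ by this kernel on $C'$ and by $0$ on $C \setminus C'$. The extension is correct on $D \cup C$, and this set is closed under taking children. This contradicts maximality.
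\end{proof}

\section*{Appendix A: The Bounding Lemma}

In Lemma \ref{lem_bounding}, the bound for a row may depend on all the preceding rows. This suggests filling in the matrix row by row, in order type $\omega^2$. We will instead fill it in column by column, so that every choice is made at a finite position. The price is that an entry has to be chosen before the rows which it should bound are complete. We therefore choose, in place of a number, a function of the missing parts of these rows.

We begin with a standard fact about trees which branch along ultrafilters. It is a version of the Galvin--Prikry theorem \cite{GalvinPrikry} in the style of Louveau \cite{louveau}. Since our sets of moves are uncountable, we include the proof.

\begin{definition}
For $j \in \omega$, let $U_j$ be an ultrafilter on a nonempty set $E_j$, and let $\Omega = \prod_j E_j$.
\begin{itemize}
\item A \df{stem} of length $l$ is an element of $\prod_{j<l} E_j$.
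\item A \df{strategy} $S$ assigns to each stem $\sigma$ a set $S(\sigma) \in U_{|\sigma|}$.
\item $[\sigma,S]$ is the nonempty set of those $f \in \Omega$ which extend $\sigma$ and satisfy $f_j \in S(f \res j)$ for all $j \geq |\sigma|$.
\item A stem $\sigma$ \df{accepts} $B \subseteq \Omega$ if $[\sigma,S] \subseteq B$ for some $S$.
\item $B$ is \df{decidable} if every stem accepts either $B$ or its complement.
\end{itemize}
\end{definition}

If $B$ is decidable, then there is a single strategy $S$ such that each $[\sigma,S]$ is contained in $B$ or disjoint from it. Indeed, if $S_{\sigma}$ works for $\sigma$, put $S(\tau) = \bigcap_{\sigma \subseteq \tau} S_{\sigma}(\tau)$. We say that such an $S$ \df{decides} $B$.

\begin{lemma} \label{lem_decidable} \
\begin{enumerate}
\item Let $l \in \omega$. Suppose that for each stem $\sigma$ of length $l$, the set $B$ agrees with some decidable set on the extensions of $\sigma$. Then $B$ is decidable. In particular, sets which depend on finitely many coordinates are decidable.
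\item The decidable sets form a $\sigma$-algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
By combining strategies above distinct stems of equal length, we see that
\begin{equation} \label{eq_glue}
\textnormal{if } \set{e}{\sigma \cat e \textnormal{ accepts } B} \in U_{|\sigma|}, \textnormal{ then } \sigma \textnormal{ accepts } B.
\end{equation}
In item 1, each stem of length at least $l$ accepts $B$ or its complement. For shorter stems, this follows by backward induction from \eqref{eq_glue}, since each $U_j$ is an ultrafilter.

In item 2, only countable unions need an argument. Let $B = \bigcup_i B_i$, where $S_i$ decides $B_i$. Suppose that $\sigma$ does not accept $B$. By \eqref{eq_glue}, there is a strategy $S$ which leads from stems not accepting $B$ only to stems not accepting $B$. We may also assume that $S(\tau) \subseteq S_i(\tau)$ whenever $i \leq |\tau|$.

Let $f \in [\sigma,S]$ and $i \in \omega$, and put $\tau = f \res \max(i,|\sigma|)$. Then $f \in [\tau,S_i]$. As $\tau$ does not accept $B$, this set is not contained in $B_i$, so it is disjoint from $B_i$. Hence $f \notin B_i$. Thus $\sigma$ accepts the complement of $B$.
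\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_bounding}]
Call a function from a product of sets to $\omega$ \df{tame} if it is measurable with respect to the $\sigma$-algebra generated by the sets which depend on finitely many coordinates. Tameness is preserved when we fix some coordinates, add dummy ones, or take the maximum of two functions.

By recursion on $n$, let $P_{n,j}$, for $j \geq n$, be the set of all tame functions
\[
\prod_{i<n, \ l \geq j} P_{i,l} \to \omega.
\]
For $n = 0$ the product has a single element, so $P_{0,j}$ is a copy of $\omega$. Order each $P_{n,j}$ pointwise, and order
\[
E_j = \prod_{n \leq j} P_{n,j}
\]
coordinatewise. This order is directed. So there is an ultrafilter $U_j$ on $E_j$ which contains all sets of the form $\set{e}{e \geq e'}$.

An element $f \in \Omega$ is now a triangular matrix of functions $f_{n,j}$, and its initial stems consist of its first few columns. It determines a matrix of numbers $m_f \in \omega^I$ by
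\[
m_f(n,j) = f_{n,j} \Big( (f_{i,l})_{i<n, \ l \geq j} \Big).
\]
The rows $<n$ of $m_f$ depend only on the rows $<n$ of $f$. The columns $\geq k$ of $m_f$ depend only on the columns $\geq k$ of $f$. Consequently, the function
\[
C_{n,k}(f) := c_{n,k}(m_f)
\]
depends only on the entries of $f$ in rows $<n$ or in columns $\geq k$.

On the extensions of a stem of length $j+1$, the entry $m_f(n,j)$ is given by a fixed tame function of $f$. By Lemma \ref{lem_decidable}, all the sets $\set{f}{m_f(n,j) = l}$ are therefore decidable. So are the preimages of all Borel sets under $f \mapsto m_f$. Since $F_{n,k}$ is finite, we obtain a strategy $S_{n,k}$ such that $C_{n,k}$ is constant on every set $[\sigma,S_{n,k}]$.

Let $\widehat{C}_{n,k}(f)$ be the constant value of $C_{n,k}$ on $[f \res k, S_{n,k}]$. By definition, it depends only on the columns $<k$ of $f$. We claim that it depends only on the rows $<n$ of these columns. Let $\sigma$ and $\sigma'$ be stems of length $k$ which agree in rows $<n$. Intersecting two members of $U_j$ at each step, we find $x \in \prod_{j \geq k} E_j$ such that
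\[
\sigma \cat x \in [\sigma,S_{n,k}] \qquad \textnormal{and} \qquad \sigma' \cat x \in [\sigma',S_{n,k}].
\]
These two matrices agree in rows $<n$ and in columns $\geq k$. So $C_{n,k}$ takes the same value on them, which proves the claim.

It follows that
\[
H_n(f) := g_n \Big( \big( \widehat{C}_{i,k}(f) \big)_{i \leq n, \ k \geq i} \Big)
\]
is a tame function of the rows $<n$ of $f$. Let $\sigma$ be a stem of length $j \geq n$. If we fix the columns $<j$ according to $\sigma$, then $H_n$ becomes an element $H_n^{\sigma}$ of $P_{n,j}$.

Finally, we construct $f$ column by column. Given $\sigma = f \res j$, choose the $j$-th column so that:
\begin{itemize}
\item it belongs to $S_{n,k}(\sigma)$ for all $n \leq k \leq j$;
\item $f_{n,j} \geq H_n^{\sigma}$ for all $n \leq j$.
\end{itemize}
These are finitely many conditions, and each of them defines a member of $U_j$. So the choice is possible.

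By the first condition, $f \in [f \res k, S_{n,k}]$, and hence $C_{n,k}(f) = \widehat{C}_{n,k}(f)$ for all $(n,k) \in I$. By the second condition,
\[
m_f(n,j) \geq H_n(f) = g_n \Big( \big( c_{i,k}(m_f) \big)_{i \leq n, \ k \geq i} \Big).
\]
Thus $m_f$ is the required matrix.
\end{proof}

\section*{Appendix B: Kernels on rayless sets}

The existence of kernels in Lemma \ref{lem_rayless} is due to Richardson \cite{richardson}. We repeat the argument in a form which makes the choice coherent.

\begin{proof}[Proof of Lemma \ref{lem_rayless}]
Write $u \sim w$ if $u$ and $w$ lie in the same strongly connected component of $G$. A digraph without odd cycles has no closed walk of odd length. So there is a colouring $\chi : V \to \{0,1\}$ such that $\chi(u) \neq \chi(w)$ whenever $u \to w$ and $u \sim w$. Given a valuation $y$, call $u$ \df{marked} if $y(u) = \chi(u)$.

Say that $y$ is \df{grounded} on $A$ if it is correct on $A$ and there is a function $o : A \to \mathbb{Q}$ such that for every marked $u \in A$:
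\begin{itemize}
\item if $\chi(u) = 1$, then $o(w) < o(u)$ for all children $w \in A$ of $u$ with $w \sim u$;
\item if $\chi(u) = 0$, then $u$ has a child $w$ with $y(w) = 1$ such that $w \notin A$, or $w \not\sim u$, or $o(w) < o(u)$.
\end{itemize}
We show that for rayless $A$, exactly one valuation is grounded on $A$ and agrees with $e$ outside $A$. This will be $y[A,e]$.

Since $A$ is rayless, reachability is well-founded on the strongly connected components of $G[A]$. We proceed by recursion. Let $K$ be such a component, and suppose that the values at all children of its vertices outside $K$ are known. For $M \subseteq K$, let $\Phi(M)$ consist of:
\begin{itemize}
\item the vertices of $K$ of colour $1$ whose children in $K$ all belong to $M$ and whose other children all have the value $0$;
\item the vertices of $K$ of colour $0$ which have a child in $M$, or a child outside $K$ with the value $1$.
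\end{itemize}
The edges inside $K$ join vertices of opposite colours. Hence the valuation whose set of marked vertices in $K$ is $M$ is correct on $K$ exactly when $\Phi(M) = M$. The operator $\Phi$ is monotone, and we take its least fixed point $M_0$. (The same operator gives a kernel in any bipartite digraph.)

The resulting valuation is grounded. To see this, assign to $u \in A$ the pair consisting of the rank of its component and the stage at which $u$ enters $M_0$, using the stage $0$ for unmarked vertices. Order these countably many pairs lexicographically and embed them in $\mathbb{Q}$.

For uniqueness, let $y$ be grounded, as witnessed by $o$. Suppose that it agrees with our valuation on the children of vertices of $K$ which lie outside $K$. Its set $M$ of marked vertices in $K$ is a fixed point of $\Phi$, so $M_0 \subseteq M$. Consider the edges $u \to w$ in $K$ with $o(w) < o(u)$. They form no cycle and no ray, so we may use induction along them. By the two conditions on $o$, this induction shows that each $u \in M$ belongs to $\Phi(M_0) = M_0$.

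Item 1 is now clear. For item 2, consider the valuation which equals $y[A,e]$ on $B$ and $e'$ outside $B$. It is grounded on $B$, as witnessed by the restriction of $o$, so it equals $y[B,e']$. For item 3, groundedness is an analytic condition on $A$ and $y$, and a function between Polish spaces with an analytic graph is Borel \cite[Theorem 14.12]{kechris}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} T. Beringer and T. Schindler, A graph-theoretic analysis of the semantic paradoxes, \emph{Bulletin of Symbolic Logic} 23 (2017), 442--492.

\bibitem{cieslinski} C. Cieśliński, Nonconservativity of $\mathrm{CT}^- + \mathrm{PS}$ over PA, arXiv:2612.11590 (2026).

\bibitem{cook} R. T. Cook, Patterns of paradox, \emph{Journal of Symbolic Logic} 69 (2004), 767--774.

\bibitem{EnayatPakhomov} A. Enayat and F. Pakhomov, Truth, disjunction, and induction, \emph{Archive for Mathematical Logic} 58 (2019), 753--766.

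\bibitem{GalvinPrikry} F. Galvin and K. Prikry, Borel sets and Ramsey's theorem, \emph{Journal of Symbolic Logic} 38 (1973), 193--198.

\bibitem{hats} C. S. Hardin and A. D. Taylor, An introduction to infinite hat problems, \emph{Mathematical Intelligencer} 30 (2008), no.~4, 20--25.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KossakWcislo} R. Kossak and B. Wcisło, Disjunctions with stopping conditions, \emph{Bulletin of Symbolic Logic} 27 (2021), 231--253.

\bibitem{lachlan} A. H. Lachlan, Full satisfaction classes and recursive saturation, \emph{Canadian Mathematical Bulletin} 24 (1981), 295--297.

\bibitem{louveau} A. Louveau, Une méthode topologique pour l'étude de la propriété de Ramsey, \emph{Israel Journal of Mathematics} 23 (1976), 97--116.

\bibitem{rrm} L. Rabern, B. Rabern, and M. Macauley, Dangerous reference graphs and semantic paradoxes, \emph{Journal of Philosophical Logic} 42 (2013), 727--765.

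\bibitem{richardson} M. Richardson, Solutions of irreflexive relations, \emph{Annals of Mathematics} 58 (1953), 573--590.

\bibitem{smith} S. T. Smith, Nonstandard definability, \emph{Annals of Pure and Applied Logic} 42 (1989), 21--43.

\bibitem{visser} A. Visser, Semantics and the liar paradox, in \emph{Handbook of Philosophical Logic}, vol.~IV, Reidel, 1989, 617--706.

\bibitem{walicki} M. Wałicki, Kernels of digraphs with finitely many ends, \emph{Discrete Mathematics} 342 (2019), 473--486.

\bibitem{wcislo} B. Wcisło, Compositional truth with propositional tautologies and quantifier-free correctness, \emph{Archive for Mathematical Logic} 63 (2024), 239--257.

\bibitem{yablo} S. Yablo, Paradox without self-reference, \emph{Analysis} 53 (1993), 251--252.

\end{thebibliography}

\end{document}
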